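\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tB}{\widetilde B}
\newcommand{\hy}{\hat y}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\inc}{\operatorname{in}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Atomic bases in arbitrary rank]
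{Positivity and atomic bases in cluster algebras of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the indecomposable positive elements form a basis.
For upper cluster algebras of full rank, and for middle cluster algebras
with any geometric coefficients, this happens if and only if the
$g$-vector fan is dense. It never happens in infinite mutation type.
The coefficient-free Markov algebra shows that the condition of full
rank cannot be removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sherman and Zelevinsky \cite{SZ} discovered that positivity alone singles
out a basis in a rank~$2$ cluster algebra of finite or affine type. The
elements with nonnegative Laurent expansions in all clusters are exactly
the nonnegative combinations of the basis elements. Such a basis is now
called \emph{atomic}. Fock and Goncharov \cite{FG} conjectured that atomic
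bases exist in general. The question has since developed as follows.

\begin{itemize}
\item Atomic bases were constructed in finite type \cite{CL,FT} and in
several affine types \cite{CI,DT,FT}.
\item Lee, Li and Zelevinsky \cite{LLZ2} proved that the remaining rank~$2$
algebras have none.
\item Mandel \cite{Man} proved that the theta functions of \cite{GHKK} are
atomic for a stronger notion of positivity, which uses all the charts of
the scattering diagram.
\item Mandel and Qin \cite{MQ} proved atomicity for surfaces. For
once-punctured closed surfaces they use a larger atlas than the clusters.
\item Yurikusa \cite{Yu3} completed the classification of dense $g$-vector
fans. He deduced that, with principal coefficients, density makes the
theta basis atomic.
\end{itemize}

To our knowledge, nonexistence was known only in rank~$2$. This paper
proves the converse to the last result, and so extends the theorems of
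\cite{SZ} and \cite{LLZ2} to a criterion valid in every rank. The converse
excludes every candidate basis, not only the theta basis.

The difficulty is that an inequality valid in a rank~$2$ subpattern says
nothing about the other clusters. We control all of them at once by
enclosing a region of the scattering diagram in finitely many walls.

\section{Main results}

\subsection{Positivity}
Let $\tB$ be an integer $(n+r)\times n$ matrix whose top $n\times n$ block
$B=(b_{ij})$ is skew-symmetrizable and has connected diagram. Let
$\cA\subseteq\cU$ be its cluster algebra and upper cluster algebra over
$\ZZ$, with the frozen variables $x_{n+1},\dots,x_{n+r}$ inverted
\cite{BFZ,FZ}. We say that $\tB$ has \emph{full rank} if its rank is $n$.
This holds for principal coefficients, and for the coefficient-free rank~$2$
algebras $\cA(b,c)$ of \cite{SZ}.

\begin{definition}
For $f,f'\in\cU$, write $f\le f'$ if $f'-f$ has nonnegative Laurent
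coefficients in every cluster. An element $f\neq0$ with $f\ge0$ is
\emph{positive}. A $\ZZ$-basis of a subring $R\subseteq\cU$ is
\emph{atomic} if its nonnegative integer combinations are exactly the
elements $f\ge0$ of $R$.
\end{definition}

An atomic basis consists precisely of the \emph{indecomposable} positive
elements, those that are not sums of two positive elements of $R$.

The theta functions $\theta_m$, $m\in\ZZ^{n+r}$, are recalled in
Section~\ref{sec:walls}. Those that are Laurent polynomials are positive.
They span a ring $\cM$ with $\cA\subseteq\cM\subseteq\cU$, the
\emph{middle cluster algebra} \cite{GHKK}.

\subsection{Classification of dense fans}
The $g$-vectors of a cluster span a \emph{cluster cone} in $\RR^n$. The
$g$-vector fan is \emph{dense} if the union of these cones is dense. We
use the following known result; orbifolds are as in \cite{FST} and include
surfaces.

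\begin{theorem}[{\cite[Theorem 1.1]{Yu2}, \cite[Theorem 1.1, Proposition 7.4]{Yu3}}]
\label{th:class}
The $g$-vector fan of $B$ is dense unless $B$ is of one of two types.
\begin{enumerate}
\item[(W)] \emph{Wild type:} $B$ is mutation-infinite, or $n=2$ and
$|b_{12}b_{21}|\ge5$.
\item[(H)] \emph{Half-space type:} $B$ comes from a triangulated closed
weighted orbifold with exactly one puncture, or is of type $X_7$.
\end{enumerate}
In these two types it is not dense, and in type {\rm(H)} it lies in a closed
half-space. Every other triangulated weighted orbifold has a dense fan.
\end{theorem}

\subsection{The criterion}
Our main result is the following.

\begin{theorem}\label{th:main}
For arbitrary $\tB$, the following are equivalent.
\begin{enumerate}
\item The $g$-vector fan of $B$ is dense.
\item The theta functions form an atomic basis of $\cM$.
\item The algebra $\cM$ has an atomic basis.
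\end{enumerate}
If $\tB$ has full rank, they are also equivalent to the following.
\begin{enumerate}
\item[(4)] The upper cluster algebra $\cU$ has an atomic basis.
\end{enumerate}
\end{theorem}

For principal coefficients, the implications from (1) are
\cite[Corollary~9.1]{Yu3}. The main new content is the implications to (1).
In wild type we prove more, without using Theorem~\ref{th:class}.

\begin{theorem}\label{th:wild}
If $B$ is of wild type, then for any coefficients no ring $R$ with
$\cA\subseteq R\subseteq\cU$ has an atomic basis.
\end{theorem}

For acyclic $B$ one has $\cA=\cU$ \cite{Mu1}, and the fan is dense exactly
in finite and affine type \cite{Yu1}. The rank~$2$ dichotomy therefore
extends verbatim.

\begin{corollary}
An acyclic cluster algebra of any rank, with any geometric coefficients,
has an atomic basis if and only if it is of finite or affine type.
\end{corollary}

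The half-space types require a finiteness theorem. It is known for
once-punctured closed surfaces \cite{Zh,MQ}, and appears to be new for
once-punctured closed orbifolds and for $X_7$.

\begin{theorem}\label{th:poly}
If $B$ is mutation-finite, then all theta functions are Laurent
polynomials.
\end{theorem}

\subsection{The role of full rank}
One might expect (1) and (4) to be equivalent for all coefficients. This is
false. Consider the Markov matrix, with $n=3$ and $b_{12}=b_{23}=b_{31}=2$,
skew-symmetric and of half-space type, and take $r=0$. Its cluster
variables $x_a$ are indexed by the primitive vectors $a\in\ZZ^2$ up to sign.
Its clusters are the triples $\{x_a,x_b,x_{a+b}\}$ with $\det(a,b)=\pm1$.
The element
\[
w=\frac{x_a^2+x_b^2+x_{a+b}^2}{x_ax_bx_{a+b}}
\]
does not depend on the cluster. Define $z_q$ for $q\in\ZZ^2/\pm$ by
$z_0=1$ and $z_{ka}=T_k(wx_a)$ for $k\ge1$, where
$T_k(t+t^{-1})=t^k+t^{-k}$.

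\begin{theorem}\label{th:markov}
The coefficient-free Markov upper cluster algebra has an atomic basis. It
consists of the cluster monomials, the elements $x_a^jz_{ka}$ with $j\ge0$,
$k\ge1$, and the elements $w^jz_q$ with $j\ge1$.
\end{theorem}

By Theorem~\ref{th:main}, the same matrix with principal coefficients has
no atomic basis. So existence depends on the coefficients.

\begin{remark}
One question is left open. If $\tB$ does not have full rank, $B$ is not
wild, and $\cU\ne\cM$, we decide whether $\cU$ has an atomic basis only in
the case of Theorem~\ref{th:markov}.
\end{remark}

Section~\ref{sec:walls} recalls scattering diagrams and proves two general
results, on enclosed regions and on freezing. Sections~\ref{sec:dense},
\ref{sec:wild} and \ref{sec:half} treat the dense, wild and half-space types,
which together give Theorem~\ref{th:main}. Section~\ref{sec:markov} proves
Theorem~\ref{th:markov}.

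\section{Theta functions and their walls}\label{sec:walls}

\subsection{Background on scattering diagrams}
In this section $B$ need not be connected. Choose $d_i>0$ rational with
$d_ib_{ij}=-d_jb_{ji}$, and put $\pair m\nu=\sum d_im_i\nu_i$. The form
$\pair{B\nu}{\nu'}$ is skew-symmetric. Let $\NN=\ZZ_{\ge0}$ and
$C_\pm=\pm\RR^n_{\ge0}$. A point of $\RR^n$ is \emph{generic} if it lies on
no rational hyperplane. A point of $\nu^\perp$ is \emph{general} if it lies
on no other rational hyperplane.

We work in $\QQ[x_1^{\pm1},\dots,x_n^{\pm1}][[y_1,\dots,y_n]]$. The
\emph{degree} of $x^my^\nu$ is $|\nu|=\sum\nu_i$. We put
$\hy^\nu=x^{B\nu}y^\nu$, and write $\preceq$ for coefficientwise inequality.
For $\nu\in\NN^n-\{0\}$, the derivations
$\partial_\nu(x^my^\mu)=\pair m\nu\,\hy^\nu x^my^\mu$ satisfy
\[
[\partial_\nu,\partial_{\nu'}]=\pair{B\nu'}{\nu}\,\partial_{\nu+\nu'}.
\]
Let $G$ be the group of automorphisms $\sk=\exp\sum c_\nu\partial_\nu$. We
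write $\log\sk$ for the series $\sum c_\nu\hy^\nu$, so that
$\log(\sk'\sk\,\sk'^{-1})=\sk'(\log\sk)$. The \emph{support} of $\sk$ is the
set of $\nu$ with $c_\nu\neq0$.

For $p\in\RR^n$, let $G^p_+,G^p_0,G^p_-$ be the subgroups supported where
$\pair p\nu$ is positive, zero, negative. The group $G^p_0$ normalizes
$G^p_\pm$. Each $\sk$ factors uniquely as $\sk^p_+\sk^p_0\sk^p_-$. If $\sk$ is
supported on a semigroup, so are its three factors. Define
\[
\inc_\nu(\sk)=\text{the coefficient of $\hy^\nu$ in }\log\sk_0^{B\nu}.
\]
If $\alpha+\beta=\nu$ and $\pair{B\nu}{\alpha}=0$, then
$[\partial_\alpha,\partial_\beta]=0$. Hence
\begin{equation}\label{eq:additive}
\inc_\nu\text{ is a homomorphism on }G_0^{B\nu}.
\end{equation}

We use the following facts from \cite{GHKK}, written for principal
coefficients.

\smallskip
(S1) \emph{The diagram} (\cite[\S1.2]{GHKK}, after \cite{KS}). An element
$\sk\in G$ is determined by the numbers $\inc_\nu(\sk)$. The scattering diagram of
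$B$ is encoded by the element $\sg$ with
$\inc_{ke_i}(\sg)=(-1)^{k-1}/(d_ik^2)$ and all other $\inc_\nu(\sg)=0$.

\smallskip
(S2) \emph{Walls} (\cite[Theorems 1.13, 1.28]{GHKK}). Let $\nu\in\NN^n$ be
primitive, and let $\nu^\circ$ be the primitive integral linear form
positively proportional to $\pair\cdot\nu$. At a general $p\in\nu^\perp$
we have $\sg^p_0(x^m)=x^mf_p^{\nu^\circ(m)}$, where $f_p$ is a possibly infinite
product of factors $1+\hy^{k\nu}$. We say that $p$ is on a \emph{wall} if
$f_p\ne1$. If $\nu=e_i$, then $f_p=1+\hy_i$.

\smallskip
(S3) \emph{Theta functions} (\cite[\S3, Proposition 6.4]{GHKK}). A
\emph{broken line} for $m\in\ZZ^n-\{0\}$ is a piecewise linear path with
finitely many segments, coming from infinity to a generic point $Q$. Each
segment carries a monomial $cx^vy^\mu$ and has velocity $-v$. The first
monomial is $x^m$. At a bend $p\in\nu^\perp$, the monomial is multiplied by a
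nonconstant term of $f_p^{|\nu^\circ(v)|}$. As $Q$ is generic, the path meets
rational hyperplanes only at general points. The sum of the final
monomials is $\vartheta_{m,Q}$, and $\vartheta_{0,Q}=1$. We write
$\vartheta_{m,\pm}$ when $Q\in C_\pm$. One has
\[
\vartheta_{m,Q}=\sg^Q_-(\vartheta_{m,+}),\qquad
\vartheta_{m,\pm}=x^m\ \text{ for }m\in C_\pm .
\]
The product $\vartheta_m\vartheta_{m'}$ is a nonnegative combination of the
$y^\mu\vartheta_{m+m'+B\mu}$, with coefficient~$1$ at $\mu=0$. In particular,
\begin{equation}\label{eq:dom}
\vartheta_{m+m',Q}\preceq\vartheta_{m,Q}\,\vartheta_{m',Q}.
\end{equation}
The diagram and broken lines for $-B$ are the images of those for $B$ under
$p\mapsto-p$.

\smallskip
(S4) \emph{Clusters} (\cite[\S\S2, 4, 7]{GHKK}). A cluster cone has no walls
in its interior, and its facets lie on walls. Its lattice points index the
cluster monomials among the $\vartheta_m$. For $m\in\ZZ^{n+r}$, let $\bar m$
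be its first $n$ coordinates, and write
$\vartheta_{\bar m,Q}=x^{\bar m}F(\hy_1,\dots,\hy_n)$. If $F$ is a polynomial, put
\[
\theta_{m,Q}=x^mF(x^{\tB e_1},\dots,x^{\tB e_n}),\qquad\theta_m=\theta_{m,+}.
\]
If $F$ is a polynomial for $Q\in C_+$, it is one for $Q$ in every cluster
cone. Then $\theta_{m,Q}$ is the Laurent expansion of $\theta_m$ in that
cluster, up to an invertible monomial change of variables independent of $m$.

\smallskip
(S5) \emph{Mutation} (\cite[Theorem 1.24, Proposition 3.6]{GHKK}). The set of
theta functions does not depend on the initial seed. More precisely, let a
sequence of mutations turn $\binom B{\mathrm{Id}}$ into $\binom{B'}{C'}$.
Broken lines are transported by a piecewise linear bijection $T$ of
$\RR^{2n}$. It has finitely many linear pieces, each fixing $0\oplus\RR^n$
pointwise. If $x^vy^\mu$ occurs in $\vartheta_{m,Q}$ and $T_Q$ is the piece at
$Q$, then $T_Q(v,\mu)-T(m,0)$ is a nonnegative combination of the columns of
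$\binom{B'}{C'}$.

\smallskip
By \eqref{eq:dom}, if $C_-$ is a cluster cone, then all theta functions are
Laurent polynomials. This is always so in rank~$2$.

Call a generic $Q$ \emph{$k$-close} to $v$ if
$\pair Q\nu\pair v\nu\ge0$ for all $\nu\in\NN^n$ with $|\nu|\le k$. This holds
for all generic $Q$ near $v$, and for every generic $Q$ if $v=0$. The next
lemma is the key observation of \cite[Proposition 6.4]{GHKK} and \cite{Man}.

\begin{lemma}\label{lem:close}
Let $Q$ be $k$-close to $v\in\ZZ^n$, and let $|\mu|\le k$. The coefficient of
$x^vy^\mu$ in $\vartheta_{m,Q}$ is $1$ if $(m,\mu)=(v,0)$, and $0$ otherwise.
\end{lemma}

\begin{proof}
The last segment of a contributing line lies in $Q+\RR_{\ge0}v$. This set
meets no $\nu^\perp$ with $0<|\nu|\le k$, so the line has no bends.
\end{proof}

\subsection{Enclosed regions}
All our inequalities in higher rank come from the following lemma.

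\begin{lemma}\label{lem:enclose}
Let $E\subset\NN^n$ be a finite set of primitive vectors and
$\varepsilon=\pm1$. Let
$\Sigma=\{p:\varepsilon\pair p\nu>0\text{ for all }\nu\in E\}$ and
$m\in\Sigma\cap\ZZ^n$. Assume that:
\begin{enumerate}
\item[(a)] every wall meeting $\Sigma$ lies in a hyperplane containing $m$;
\item[(b)] if $\nu\in E$ and $p\in\partial\Sigma$ is general in $\nu^\perp$, then
$1+\hy^\nu$ is one of the factors of $f_p$.
\end{enumerate}
Then for every generic $Q\notin\Sigma$,
\[
\vartheta_{m,Q}\preceq\sum_{\nu\in E}
\left(y^{\nu}\vartheta_{m+B\nu,Q}+y^{-\nu}\vartheta_{m-B\nu,Q}\right).
\]
\end{lemma}

\begin{proof}
A broken line for $m$ begins in $\Sigma$, and by (a) it cannot bend there.
So its first segment reaches $\partial\Sigma$, at a general point $p$ of some
$\nu^\perp$ with $\nu\in E$. Put $a=|\nu^\circ(m)|\ge1$, and write
$f_p^a=\sum\gamma_k\hy^{k\nu}$. Just after $p$, the line carries
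$\gamma_kx^m\hy^{k\nu}$ for some $k\ge0$.

Replace the part before $p$ by the ray $p+\RR_{\ge0}(m\pm B\nu)$, carrying
$x^m\hy^{\pm\nu}$, and keep the rest of the line. Since $\nu^\circ(B\nu)=0$,
this gives a contribution to $y^{\pm\nu}\vartheta_{m\pm B\nu,Q}$. It is the
original contribution with $\gamma_k$ replaced by $\gamma_{k\mp1}$, where
$\gamma_{-1}=0$. For fixed $\nu$ and sign, distinct lines give distinct lines,
because $p$ is the only point where the new first segment meets $\nu^\perp$.

It remains to check that $\gamma_k\le\gamma_{k-1}+\gamma_{k+1}$. By (b),
$f_p^a$ is $1+\hy^\nu$ times a series with nonnegative coefficients. Now use
$1+t\preceq(t^{-1}+t)(1+t)$.
\end{proof}

\subsection{Freezing}
Fix a partition $\{1,\dots,n\}=I\sqcup J$. Let $\pi$ be the projection to
the coordinates in $I$, let $B_I$ be the principal submatrix on $I$, and put
$\ee=\sum_{j\in J}e_j$.

Setting $y_j=0$ for $j\in J$ retracts $G$ onto the subgroup $G_I$ supported
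on $\NN^I$, and commutes with the factorizations. Let $\sh$ and
$\vartheta^I_{m,Q}$ be the images of $\sg$ and $\vartheta_{m,Q}$. By (S1),
$\sh$ encodes the diagram of $B_I$. So $\vartheta^I_{m,Q}=x^mF(\hy_i:i\in I)$,
with the same series $F$ as in the theta function of $B_I$ for $\pi(m)$ and
$\pi(Q)$. These are the theta functions obtained by freezing $x_j$, $j\in J$.

Write $\sg=\su\sh$, so that the support of $\su$ avoids $\NN^I$. For
$p\in\RR^n$ put
\[
\rho_p=(\sh^p_+)^{-1},\qquad\su_p=\rho_p\su\rho_p^{-1}.
\]
Then $\sg=\sh^p_+\su_p\sh^p_0\sh^p_-$, whence $\sg^p_0=(\su_p)^p_0\,\sh^p_0$.
By \eqref{eq:additive},
\begin{equation}\label{eq:inc}
\inc_\nu(\sg)=\inc_\nu(\su_{B\nu})\qquad(\nu\notin\NN^I).
\end{equation}

For $\nu\in\NN^n$ put $\eta_\nu=y^\nu\vartheta^I_{B\nu,-}$. This is $\hy^\nu$
plus higher terms in $\hy$. Products of the $\eta_\nu$ are nonnegative
combinations of the $\eta_\nu$.

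Modulo terms of degree $>k$ we have $\sh^p_+=\sh^Q_+$, where $Q$ is a generic
point obtained by subtracting a small positive vector from $p$. Also
$\rho_Q\eta_\mu=y^\mu\vartheta^I_{B\mu,Q}$. So $\rho_p\eta_\mu$ has nonnegative
coefficients, and Lemma~\ref{lem:close} gives
\begin{equation}\label{eq:dual}
\text{$\hy^\nu$ occurs in $\rho_{B\nu}\eta_\mu$ only if $\mu=\nu$.}
\end{equation}

\begin{proposition}\label{pr:support}
Let $S$ be the set of $\nu$ such that $\eta_\nu$ occurs in a nonempty product
of elements $\eta_{e_j}$, $j\in J$, with repetitions allowed. Then
$\log\su=\sum_{\nu\in S}\kappa_\nu\eta_\nu$, with $\kappa_{e_j}=1/d_j$.
\end{proposition}

\begin{proof}
By triangularity, $\log\su=\sum_{\nu\notin\NN^I}\kappa_\nu\eta_\nu$ for unique
$\kappa_\nu\in\QQ$. Comparing terms of degree one gives $\kappa_{e_j}=1/d_j$.

Suppose $\kappa_\nu\ne0$ for some $\nu\notin S$, take $|\nu|$ minimal, and put
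$p=B\nu$. Let $S_p$ be the union of the supports of the series
$\rho_p\eta_\mu$, $\mu\in S$. By positivity, $S_p$ is the semigroup generated
by the supports of the $\rho_p\eta_{e_j}$. By \eqref{eq:dual}, $\nu\notin S_p$.
Modulo terms of degree $>|\nu|$,
\[
\log\su_p=\sum_{\mu\in S}\kappa_\mu\,\rho_p\eta_\mu
+\sum_{\mu\notin S,\ |\mu|=|\nu|}\kappa_\mu\hy^\mu .
\]
The second sum is central to this order. The first defines an element whose
three factors are supported on $S_p$. Hence $\inc_\nu(\su_p)=\kappa_\nu\ne0$.
By \eqref{eq:inc} and (S1), $\nu=ke_j$ for some $j\in J$. But $ke_j\in S$, a
contradiction.
\end{proof}

\emph{For the rest of this section, $|I|=2$.} Then the $\eta_{e_j}$ are
polynomials. Let $E$ be the union of their supports for $j\in J$, and put
\begin{equation}\label{eq:Sigma}
\Sigma=\{p:\pair p\nu>0\text{ for all }\nu\in E\}.
\end{equation}
Each $\nu\in E$ has $\sum_{j\in J}\nu_j=1$. So $\nu$ is primitive, and
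$\ee\in\Sigma$. Cones of this kind, cut out by a tropicalized potential,
appear in \cite[\S9]{GHKK} and \cite{CMMM}.

\begin{corollary}\label{cor:star}
For $p\in\Sigma$ we have $\sg^p_0=\sh^p_0$ and $\sg^p_-=\sh^p_-$. The
hypotheses of Lemma~\ref{lem:enclose} hold for $\Sigma$ and $m=N\ee$, $N\ge1$.
\end{corollary}

\begin{proof}
By Proposition~\ref{pr:support} and positivity, $\su$ is supported on the
semigroup generated by $E$. The part of $\log\su$ that is linear in the $y_j$,
$j\in J$, is $\sum\eta_{e_j}/d_j$. So every $\nu\in E$ occurs in $\log\su$.

If $p\in\Sigma$, then $\su\in G^p_+$. This gives the first assertion and (a).

Let $p\in\partial\Sigma$ be general in $\nu^\perp$, with $\nu\in E$. Then
$\sh^p_0=1$ and $\su=\su_+\su_0$, where $\su_+\in G^p_+$ and $\log\su_0$ is the
part of $\log\su$ supported on $\NN\nu$. Thus
$\sg=(\su_+\su_0\sh^p_+\su_0^{-1})\,\su_0\,\sh^p_-$, and $\sg^p_0=\su_0$. So
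$\hy^\nu$ occurs in $f_p$, and (S2) gives (b).
\end{proof}

The last lemma is an easy case of the unfreezing results in \cite{MQ,CMMM}.

\begin{lemma}\label{lem:unfreeze}
For each $m\in\ZZ^n$ and all large $N$, we have
$\vartheta_{m+N\ee,+}=x^{N\ee}\vartheta^I_{m,+}$. In particular, this theta
function is a Laurent polynomial.
\end{lemma}

\begin{proof}
Two mutations in $I$ lead to a cluster whose cone $C$ contains the $e_j$,
$j\in J$, and projects onto the negative quadrant. Its cluster variables
involve no $y_j$ with $j\in J$. For large $N$, the vector $m+N\ee$ is a sum
of lattice points of $C_+$ and $C$. By \eqref{eq:dom},
$\vartheta_{m+N\ee,+}$ involves no $y_j$ with $j\in J$. So it equals
$\vartheta^I_{m+N\ee,+}=x^{N\ee}\vartheta^I_{m,+}$.
\end{proof}

\section{Proofs for dense types}\label{sec:dense}

Without full rank, infinitely many monomials $x^vy^\mu$ may have the same
specialization. The following form of Mandel's argument allows for this.

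\begin{lemma}\label{lem:extract}
Let $f=\sum c_m\theta_m\in\cM$ and $v\in\ZZ^{n+r}$. Let $\Omega$ be a union
of cluster cones with $\bar v$ in its closure. Suppose that, for each $m$
with $c_m\ne0$, the terms $x^{\bar v}y^\mu$ of $\vartheta_{\bar m,Q}$ have
bounded degree as $Q$ ranges over the generic points of $\Omega$. Then $c_v$
is a coefficient of the Laurent expansion of $f$ in some cluster.
\end{lemma}

\begin{proof}
Let $k$ be a common bound, and choose $Q\in\Omega$ that is $k$-close to
$\bar v$. By Lemma~\ref{lem:close}, the coefficient of $x^v$ in
$\sum c_m\theta_{m,Q}$ is $c_v$.
\end{proof}

Suppose the fan is dense. Then a cluster cone meets the interior of $C_-$.
This interior contains no walls and is bounded by walls, so $C_-$ is a
cluster cone. In particular, all theta functions are Laurent polynomials.

Apply (S5) to a sequence of mutations leading to $C_-$. By tropical duality
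\cite{NZ}, the matrix $C'$ has nonpositive entries. So if $x^vy^\mu$ occurs in
$\vartheta_{m,Q}$, the last $n$ coordinates of
\[
T_Q(v,0)-T(m,0)+(0,\mu)
\]
are nonpositive. There are finitely many maps $T_Q$, so $\mu$ is bounded in
terms of $m$ and $v$ alone.

Lemma~\ref{lem:extract} now applies to every $v$. It shows that the
$\theta_m$ are linearly independent, and that a positive element of $\cM$ has
nonnegative coefficients in them. This proves (1)$\Rightarrow$(2) in
Theorem~\ref{th:main}, and (2)$\Rightarrow$(3) is trivial.

If $\tB$ has full rank and $C_-$ is a cluster cone, the theta functions form a
basis of $\cU$ \cite[Theorem 1.2.1 and Appendix A]{Qin}; see also
\cite[Proposition 0.14]{GHKK}. This gives (1)$\Rightarrow$(4).

\section{Proofs for wild types}\label{sec:wild}

In this section we prove Theorem~\ref{th:wild}. If all products
$|b_{ij}b_{ji}|$ in a mutation class are at most $4$, the class is finite. So
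we may choose the initial seed with $|b_{12}b_{21}|\ge5$. Let $I=\{1,2\}$,
and let $\cA(b,c)$ be the coefficient-free algebra of $B_I$. Denote its theta
functions by $t_v$, $v\in\ZZ^2$.

We use three known results on $\cA(b,c)$. The $t_v$ are the greedy elements
$x[\alpha]$ \cite{CGM}. They are indecomposable \cite{LLZ1}. Finally, there is
an inequality
\begin{equation}\label{eq:LLZ}
x[\alpha]\le x[\alpha']+x[\alpha''],\qquad\alpha',\alpha''\ne\alpha,
\end{equation}
for certain positive imaginary roots $\alpha,\alpha',\alpha''$. The reflections
of the cluster pattern act on such greedy elements through the Weyl group
\cite[Theorem 1.3, Proposition 1.4]{LLZ2}.

\begin{lemma}\label{lem:rank2}
Let $W\subset\ZZ^2-\{0\}$ be finite. There is $v\in\ZZ^2$ such that:
\begin{enumerate}
\item $t_v\le t_{v'}+t_{v''}$ for some $v',v''\ne v$;
\item for $u\in W$, the element $t_v$ does not occur in $t_vt_u$.
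\end{enumerate}
\end{lemma}

\begin{proof}
Apply powers of the Coxeter element to \eqref{eq:LLZ}. This element has
determinant $1$ and trace $bc-2\ge3$, so it is hyperbolic with irrational
eigenlines. The images of $\alpha$ therefore tend to infinity with an
irrational limiting slope. For $\alpha\in\NN^2$, the $g$-vector of $x[\alpha]$
is an invertible integral linear function of $\alpha$. We obtain vectors
$v_k$ satisfying (1), with $|\pair{v_k}{\nu}|\to\infty$ for each nonzero
$\nu\in\ZZ^2$.

For (2), use principal coefficients for $B_I$. If $y^\mu\vartheta_v$ occurs in
$\vartheta_v\vartheta_u$, then $B_I\mu=-u$, which determines $\mu$. By
Lemma~\ref{lem:close}, its coefficient is that of $x^vy^\mu$ in
$\vartheta_{v,Q}\vartheta_{u,Q}$, for $Q$ that is $|\mu|$-close to $v$.

Take $v=v_k$ with $k$ large. Then $Q$ is also $|\mu|$-close to every
$v+B_I\mu'$ with $\mu'\in\NN^2$ and $|\mu'|\le|\mu|$. By the same lemma,
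$\vartheta_{v,Q}=x^v$ modulo terms of degree $>|\mu|$. Since $u\ne0$, the lemma
also shows that $x^0y^\mu$ does not occur in $\vartheta_{u,Q}$. So the
coefficient is zero.
\end{proof}

Let $\theta^I_m$, $m\in\ZZ^{n+r}$, be the specializations of the $\vartheta^I$
as in (S4). They are distinct, since the first two columns of $\tB$ are
independent. Put $X=\prod_{j\in J}x_j$. For fixed $m$ and large $N$,
\begin{equation}\label{eq:indec}
\text{$X^N\theta^I_m$ lies in $\cA$, is positive, and is indecomposable in $\cU$.}
\end{equation}
Indeed, the rank~$2$ algebra obtained by freezing $J$ equals its upper cluster
algebra \cite{BFZ}, so $\theta^I_m\in\cA[X^{-1}]$. Positivity follows from
Lemma~\ref{lem:unfreeze}. Setting $x_i=1$ for all $i>2$ would turn a
decomposition of $X^N\theta^I_m$ into one of $t_{\pi(m)}$.

Let $E$ and $\Sigma$ be as in \eqref{eq:Sigma}, and put
\[
K=\sum_{\nu\in E}\bigl(\theta^I_{\tB\nu}+\theta^I_{-\tB\nu}\bigr).
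\]
Apply Lemma~\ref{lem:rank2} to the set of nonzero vectors among the
$\pm\pi(B\nu)$, $\nu\in E$. Choose $m\in\ZZ^{n+r}$ with $\pi(m)=v$.

\smallskip
\emph{Step 1: $\theta^I_m$ does not occur in $K\theta^I_m$.} This product is a
finite nonnegative combination of the $\theta^I_{m'}$. The summands of $K$ with
$\pi(B\nu)\neq0$ are handled by Lemma~\ref{lem:rank2}(2), after setting $x_i=1$
for $i>2$.

Suppose that $\nu$ is in the support of $\eta_{e_j}$ and $\pi(B\nu)=0$.
Lemma~\ref{lem:close} for $B_I$, at the point $0$, forces $\nu=e_j$. The
corresponding summands multiply $\theta^I_m$ into $\theta^I_{m\pm\tB e_j}$. Here
$\tB e_j\ne0$ because $B$ is connected.

\smallskip
\emph{Step 2: lifting the rank $2$ inequality.} In every chart, the exponents
of $t_v$ lie in $v+B_I\ZZ^2$. So in Lemma~\ref{lem:rank2}(1) we may discard any
term whose index is outside this coset. As $B_I$ is invertible, the
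substitution $x^{v+B_I\mu}\mapsto x^{m+\tB\mu}$, $\mu\in\ZZ^2$, is well defined.
It yields a sum $P$ of at most two elements $\theta^I_{m'}$ with $m'\ne m$, such
that
\begin{equation}\label{eq:lift}
\theta^I_{m,Q}\preceq P_Q
\quad\text{whenever $\pi(Q)$ lies in a cluster cone of $B_I$.}
\end{equation}

\smallskip
\emph{Step 3: for large $N$, the element}
\[
F=X^{2N}\bigl(P+K\theta^I_m-\theta^I_m\bigr)
\]
\emph{satisfies $F\ge0$.} Fix a cluster and a generic point $Q$ of its cone.

Suppose $Q\notin\Sigma$. By Corollary~\ref{cor:star} and
Lemmas~\ref{lem:enclose} and \ref{lem:unfreeze}, the element $X^N(K-1)$ has a
nonnegative expansion in this cluster. The bound on $N$ does not depend on
the cluster. Hence
\[
F=X^{2N}P+X^N(K-1)\cdot X^N\theta^I_m
\]
has a nonnegative expansion too.

Suppose $Q\in\Sigma$. Then $\sg^Q_-=\sh^Q_-$ by Corollary~\ref{cor:star}. So
the expansion of $X^{2N}\theta^I_{m'}$ in this cluster is
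$X^{2N}\theta^I_{m',Q}$. Every cluster cone of $B$ projects into a cluster cone
of $B_I$ (\cite{Mu2,CaL}; see \cite[Proposition 2.6]{Yu3}). Thus
\eqref{eq:lift} applies, and
\[
F=X^{2N}(P-\theta^I_m)+X^NK\cdot X^N\theta^I_m
\]
again has a nonnegative expansion.

\smallskip
Now suppose that $R$ has an atomic basis. The element $F$ is a combination of
finitely many $X^{2N}\theta^I_{m'}$. For large $N$, all of them belong to the
basis by \eqref{eq:indec}. By Steps 1 and 2, the coefficient of
$X^{2N}\theta^I_m$ is $-1$. This contradicts Step~3 and proves
Theorem~\ref{th:wild}. \qed

\section{Proofs for half-space types}\label{sec:half}

\subsection{Cutting along an affine pair}
The following reduction is modelled on cutting a surface along a closed
curve.

\begin{proposition}\label{pr:cut}
Let $B$ be mutation-finite, with $|b_{12}b_{21}|=4$, and let $I=\{1,2\}$.
Obtain $B'$ from $B_J$ by duplicating the row and column of each $j\in J$
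with $(b_{1j},b_{2j})\ne(0,0)$. If the negative orthant is a cluster cone of
$B'$, then all theta functions of $B$ are Laurent polynomials.
\end{proposition}

\begin{proof}
\emph{Step 1: a reflection.} Let $\delta\in\NN^I$ be the minimal positive
imaginary root. Then $B_I\delta=-2\xi$, where $\xi$ is the primitive vector on
the only ray not covered by the cluster cones of $B_I$.

Under mutations in $I$, the vector $\pi(Be_j)$, $j\in J$, transforms as a
$g$-vector does under change of the initial seed. The $g$-vector of a
nontrivial cluster monomial of $B_I$ takes infinitely many values under these
changes. As $B$ is mutation-finite, it follows that $\pi(Be_j)\in\NN\xi$.

Hence $\pair{B\delta}{e_j}=-\pair{Be_j}{\delta}=0$. So $B\delta=-2\xi$ in
$\ZZ^n$, where we extend $\xi$ by zeros. Let $L=\ZZ\delta\oplus\ZZ^J$. This is
the set of $\nu\in\ZZ^n$ with $\pi(B\nu)\in\RR\xi$. For $\nu\in L$, write
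\[
\pi(B\nu)=\ell(\nu)\xi,\qquad s\nu=\nu+\ell(\nu)\delta .
\]
Then $\ell(\delta)=-2$ and $\ell(s\nu)=-\ell(\nu)$. So $s$ is an involution of
$L$. It preserves the skew form, since $\pair{B\delta}{L}=0$.

\smallskip
\emph{Step 2: the limiting chart.} We claim that for $\nu\in L\cap\NN^n$,
\begin{equation}\label{eq:limit}
\rho_\xi\eta_\nu=
\begin{cases}
\hy^\nu+\hy^{s\nu}&\text{if }\ell(\nu)>0,\\
\hy^\nu&\text{if }\ell(\nu)=0.
\end{cases}
\end{equation}
The second case is clear. For the first, it suffices to work in the
coefficient-free algebra of $B_I$, since $B_I$ is invertible. By
Section~\ref{sec:dense}, its theta basis is the atomic basis of \cite{SZ}. So
its theta function at $k\xi$ is $T_k(z)$, for the element $z$ of
\cite[\S2]{SZ}. By \cite[\S5]{SZ}, in every cluster
\[
z=\frac Y{Y'}+\frac{Y'}Y+\frac qY+\frac{q'}{Y'}+\frac1{YY'} .
\]
Here $q,q'\in\{0,2\}$, and $Y,Y'$ are the two cluster variables, one of them
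squared if $B_I$ is not skew-symmetric.

The chart $\rho_\xi$ is a limit of charts of clusters whose cones approach the
ray of $\xi$. In these charts the exponents of the last three terms tend to
infinity, while the term $x^\xi$ is always present. So $z$ tends to
$x^\xi+x^{-\xi}$, and $T_k(z)$ tends to $x^{k\xi}+x^{-k\xi}$. This proves
\eqref{eq:limit}.

Products of the $T_k(z)$ are combinations of $1$ and the $T_k(z)$. So the set
$S$ of Proposition~\ref{pr:support} lies in $\{\nu\in L:\ell(\nu)\ge0\}$. Put
$\sv=\su_\xi$. By that proposition and \eqref{eq:limit}, $\log\sv$ is
$s$-invariant. It is supported on the semigroup $\Pi$ generated by the set
\[
J'=\{e_j,\ se_j:j\in J\}.
\]

\smallskip
\emph{Step 3: identifying $\sv$.} The set $J'$ indexes $B'$; give $e_j$ and
$se_j$ the weight $d_j$. The natural map $\phi:\ZZ^{J'}\to L$ preserves the skew
forms. It therefore induces a homomorphism from the group of $B'$ to $G$. Let
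$\sg'$ be the element (S1) for $B'$. We claim that $\sv=\phi(\sg')$.

Both sides are supported on $\Pi$. Both are $s$-invariant, the right side by
uniqueness in (S1). So it suffices to compare $\inc_\nu$ for $\nu\in\Pi$ with
$\ell(\nu)\ge0$. Whenever $\phi(\nu')=\nu$, the map $\phi$ carries the
factorization at $B'\nu'$ to the factorization at $B\nu$. Hence
\[
\inc_\nu(\phi(\sg'))=\sum_{\phi(\nu')=\nu}\inc_{\nu'}(\sg')=\inc_\nu(\sg).
\]
The last equality holds because $\ell(se_j)<0$ whenever $se_j\ne e_j$.

If $\ell(\nu)>0$, then $\su_{B\nu}=\sv$. If $\ell(\nu)=0$, then
$G_I\subseteq G_0^{B\nu}$. In that case $\su_{B\nu}$ and $\sv$ are conjugate under
$G_0^{B\nu}$, and have the same $\inc_\nu$ by \eqref{eq:additive}. In both cases
\eqref{eq:inc} gives $\inc_\nu(\sv)=\inc_\nu(\sg)$. This proves the claim.

\smallskip
\emph{Step 4: polynomiality.} Let $m'=(-1,\dots,-1)\in\ZZ^{J'}$. By hypothesis,
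$\sg'^{-1}(x^{m'})=x^{m'}F'$ is a cluster monomial for $B'$. So $F'$ is a
polynomial, and it is symmetric under $s$.

Since $\pair{m'}{\nu'}=\pair{-\ee}{\phi(\nu')}$, Step~3 gives
$\sv^{-1}(x^{-\ee})=x^{-\ee}\phi(F')$. By \eqref{eq:limit}, the $s$-invariant
polynomial $\phi(F')$ is a finite sum $\sum c_\nu\rho_\xi\eta_\nu$. The group
$G_I$ fixes $x^{-\ee}$, so
\[
\vartheta_{-\ee,+}=\sg^{-1}(x^{-\ee})
=\sh^{-1}\rho_\xi^{-1}\sv^{-1}(x^{-\ee})
=x^{-\ee}\sum c_\nu\,y^\nu\vartheta^I_{B\nu,+} .
\]
This is a Laurent polynomial. For any $m$, \eqref{eq:dom} gives
$\vartheta_{m,+}\preceq\vartheta_{m+N\ee,+}(\vartheta_{-\ee,+})^N$.
Lemma~\ref{lem:unfreeze} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
In rank at most $2$ and in the dense types, $C_-$ is a cluster cone. By
Theorem~\ref{th:class} and (S5), it remains to find, for each half-space type
with $n\ge3$, a seed to which Proposition~\ref{pr:cut} applies. It suffices
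that the fan of $B'$ be dense.

If $n=3$, the orbifold is a once-punctured torus, or a sphere with one puncture
and three orbifold points. All products $|b_{ij}b_{ji}|$, $i\ne j$, equal $4$,
and $B'=0$.

For the other orbifolds, recall from \cite{FST} that the inner arc of a
self-folded triangle has the same row and column as the loop enclosing it.

Suppose the genus is positive and $n>3$. Surround a nonseparating simple closed
curve by an annulus bounded by two arcs based at the puncture. These arcs are
distinct. Triangulate the annulus by two arcs, labelled $1,2$, and extend to a
triangulation. Replace the annulus by two self-folded triangles. This gives a
triangulated orbifold with three punctures and matrix $B'$.

Suppose the genus is zero and $n>3$. Then there are at least four orbifold
points. Enclose two of them in a monogon, and label their pending arcs $1,2$.
Replace the monogon by a self-folded triangle. This gives an orbifold with two
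punctures and matrix $B'$.

Finally, $X_7$ consists of three oriented triangles sharing one vertex, each
with a double arrow opposite that vertex. Take for $I$ one double arrow. Then
$B'$ has two double arrows, and two more vertices, each forming an oriented
triangle with each double arrow. This is the matrix of a twice-punctured torus
glued from two annuli.

In the last three cases the fan of $B'$ is dense by Theorem~\ref{th:class}.
\end{proof}

\subsection{Nonexistence}
The next proposition and Theorem~\ref{th:wild} give (3)$\Rightarrow$(1) and
(4)$\Rightarrow$(1), completing the proof of Theorem~\ref{th:main}.

\begin{proposition}
Let $B$ be of half-space type. Then $\cM$ has no atomic basis. If $\tB$ has
full rank, then $\cU$ has none either.
\end{proposition}

\begin{proof}
A closed half-space containing $C_+$ misses the interior $\Sigma$ of $C_-$. So no
cluster cone meets $\Sigma$. Choose $m\in\ZZ^{n+r}$ such that $\bar m$ and all
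$\bar m\pm Be_i$ lie in $\Sigma$. Lemma~\ref{lem:enclose} applies with
$E=\{e_1,\dots,e_n\}$. With Theorem~\ref{th:poly} it gives
\begin{equation}\label{eq:half}
\theta_m\le\sum_{i=1}^n\bigl(\theta_{m+\tB e_i}+\theta_{m-\tB e_i}\bigr).
\end{equation}

\emph{The algebra $\cM$.} By Theorem~\ref{th:poly} for $-B$, all $\vartheta_{v,-}$
are Laurent polynomials. Define a map $\psi$ of $\RR_{>0}^{n+r}$ to itself by
\[
\psi(x)=(\theta_{e_1,-}(x),\dots,\theta_{e_n,-}(x),x_{n+1},\dots,x_{n+r}).
\]
Specializing $\sg(\vartheta_{\bar v,+})=\vartheta_{\bar v,-}$ gives
$\theta_v\circ\psi=\theta_{v,-}$. So $f\circ\psi$ is a Laurent polynomial with
integer coefficients for every $f\in\cM$. Moreover, $\theta_v\circ\psi=x^v$ for
$\bar v\in C_-$.

Let $\bar v\in C_-$, and suppose $\theta_v=f+f'$ with $f,f'\in\cM$ positive. Then
the Laurent polynomial $x^{-v}(f\circ\psi)$ takes values strictly between $0$
and $1$ on $\RR^{n+r}_{>0}$. A bounded Laurent polynomial is constant, and this
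constant must be an integer, which is impossible.

Thus all terms of \eqref{eq:half} are indecomposable in $\cM$. Those on the right
differ from $\theta_m$, because $\tB e_i\ne0$. So \eqref{eq:half} excludes an
atomic basis.

\emph{The algebra $\cU$.} Let $\tB$ have full rank, and suppose that $\cU$ has an
atomic basis. Some basis element $\beta\le\theta_m$ contains $x^m$ in its initial
expansion. By \eqref{eq:half}, $\beta\le\theta_{m\pm\tB e_i}$ for some $i$ and
some sign. The sign is minus, because $x^m$ does not occur in
$\theta_{m+\tB e_i}$.

Put $t=x^{\tB e_i}$ and $a=-m_i>0$. Consider only the terms with exponents in
$m+\ZZ\tB e_i$. By full rank, these terms of $\theta_m$ and of
$\theta_{m-\tB e_i}$ sum to $x^m(1+t)^a$ and $x^mt^{-1}(1+t)^a$, respectively. So
these terms of $\beta$ sum to $x^mq(t)$, where $q$ is a nonzero polynomial of
degree less than $a$. But $\beta$ is Laurent in the cluster obtained by mutating
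at $i$, which forces $(1+t)^a$ to divide $q(t)$. This is a contradiction.
\end{proof}

\section{The Markov algebra}\label{sec:markov}

We now prove Theorem~\ref{th:markov}. Grade $\cU$ by giving every cluster
variable degree $1$. Then $\deg w=-1$ and $\deg\theta_m=m_1+m_2+m_3$. The nonzero
homogeneous components of a positive element are positive, so we may treat each
degree separately.

We use two known facts. First, $\cU=\ZZ[x_1,x_2,x_3,w]$ \cite{MM}. Second, for
any initial cluster, the theta functions of nonnegative degree are the cluster
monomials and the $x_a^jz_{ka}$. These are the bracelets without notched arcs
\cite[Theorem 1.1]{MQ}.

It follows that $\cU_{\ge0}=\ZZ[x_i,\,wx_i:1\le i\le3]$ lies in $\cM$, and that
$\cU_{-j}=w^j\cU_0$ for $j>0$. So the elements listed in Theorem~\ref{th:markov}
span $\cU$. All of them are positive. It remains to recover their coefficients
from Laurent expansions.

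\subsection{Nonnegative degrees}
Fix a listed element of nonnegative degree. Choose the initial cluster so that
this element $\theta_v$ is a monomial in it, or is $x_a^jz_{ka}$ with $x_a=x_3$.
Let $\Omega$ be the union of the cones of the clusters reached by mutations at
$1$ and $2$.

The $g$-vectors of the variables in these clusters have coordinate sum $1$. Apart
from $e_3$, their projections to the first two coordinates are the $g$-vectors of
$\cA(2,2)$, which have coordinate sum $\pm1$. So their third coordinates are
bounded, and their directions tend to $(\xi,0)$, the $g$-vector of $z_a$. Hence
$v$ lies in the closure of $\Omega$.

Mutations at $1$ and $2$ preserve the exponent of $y_3$. So, for $Q\in\Omega$, the
exponent $\mu_3$ of a term $x^vy^\mu$ of $\vartheta_{m,Q}$ is bounded in terms of
$m$. The equation $B\mu=v-m$ then bounds $\mu_1$ and $\mu_2$. By
Lemma~\ref{lem:extract}, the listed elements of nonnegative degree are linearly
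independent, and a positive element has nonnegative coefficients in them. In
particular, the $z_q$ form an atomic basis of $\cU_0$.

\subsection{Negative degrees}
Let $f=w^j\sum c_qz_q$ be positive, with $j\ge1$. For every primitive $a$, the
element
\begin{equation}\label{eq:mult}
x_a^jf=z_a^j\sum c_qz_q\in\cU_0
\end{equation}
is positive. So it has nonnegative coefficients in the basis $\{z_u\}$. We show
that each $c_q$ is one of these coefficients, for a suitable $a$.

Let $e,h$ be a basis of $\ZZ^2$. Expand in the cluster $\{x_e,x_h,x_{e+h}\}$, and
put
\[
\lambda=x_{e+h}/x_h,\qquad\tau=(\lambda+\lambda^{-1})x_h/x_e .
\]
We claim that the term of $z_{ke+lh}$ of lowest order in $x_e$ is
\begin{equation}\label{eq:lowest}
\lambda^k\tau^l\ \text{ if }l>0,\qquad
\lambda^k+\lambda^{-k}\ \text{ if }l=0,\ k\ne0 .
\end{equation}
This is immediate for $z_e$, $z_h$ and $z_{e+h}$. The exchange relations give
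$z_az_b=z_{a+b}+z_{a-b}$ when $\det(a,b)=\pm1$. With $a=e$, this proves the case
$l=1$. A primitive vector with $l\ge2$ is such a sum $a+b$ in which both $a$ and
$b$ have positive $h$-coordinate, so induction on $l$ applies. Non-primitive
vectors follow by applying Chebyshev polynomials.

The terms \eqref{eq:lowest}, together with $1$, are linearly independent. So the
order of the pole of $\sum c_uz_u$ along $x_e=0$ is the maximum of $|\det(e,u)|$
over the $u$ with $c_u\neq0$. The coefficients attaining this maximum are read
off from the lowest term.

Write $q=ke$ with $e$ primitive and $k\ge0$. Complete $e$ to a basis $e,h$, and
take $a=Ne+h$ with $N$ large. For each $p$ with $c_p\ne0$, we compute the
coefficient of $z_{ja+q}$ in $z_a^jz_p$.

If $p=k'e$ with $k'\ge0$, then \eqref{eq:lowest} shows that it is $1$ for $k'=k$
and $0$ otherwise.

If $p$ is not parallel to $e$, let $e'$ be the primitive vector parallel to $p$
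with $\det(e',e)>0$. Then $\det(e',a)>0$ for large $N$. Apply \eqref{eq:lowest}
with $e'$ in place of $e$. Every $z_u$ occurring in $z_a^jz_p$ has
$|\det(e',u)|\le j\det(e',a)$, with equality only for $z_{ja+p}$ and $z_{ja-p}$.
But $\det(e',ja+q)\ge j\det(e',a)$, and $q\ne\pm p$. So the coefficient is $0$.

Thus $c_q$ is the coefficient of $z_{ja+q}$ in \eqref{eq:mult}, and $c_q\ge0$. The
$w^jz_q$ are linearly independent because the $z_q$ are. This proves
Theorem~\ref{th:markov}. \qed

\end{document}
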